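\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{flowrestated}{Theorem~\ref{thm:flow}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\arc}[1]{\overrightarrow{#1}}
\newcommand{\Ecal}{\mathcal E}

\title{Negative girth and circular coloring: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Naserasr's theorem that negative girth at least
$\ell\ge3$ forces the circular chromatic number of a signed planar graph
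below $\frac{2\ell}{\ell-2}$. We also prove his flow theorem, in which
the graph need not be planar and only the negative cuts are assumed to
be large.

The main step is a lemma on assignments of least energy whose boundary
is prescribed modulo $1$. By the maximum principle, there is a vertex
around which all of them are dominated by one current of total value
less than $1$. Brouwer's theorem then provides resistances for which
they are small on every edge. The proof needs no tree packing, no
splitting and no induction, and it applies to arbitrary boundary values.
\end{abstract}

\section{Introduction and Definitions}\label{sec:intro}

Jaeger~\cite{Jaeger84} conjectured that edge connectivity $4k$
guarantees a circular $(2+1/k)$-flow, and Zhang~\cite{Zhang02} suggested
that only the odd cuts should matter. Lov\'asz, Thomassen, Wu and
Zhang~\cite{LTWZ13} obtained such a flow when all odd cuts have at least
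$6k+1$ edges, while Han, Li, Wu and Zhang~\cite{HLWZ18} disproved the
conjecture for $k\ge3$. Recently Jafari~\cite{Jafari}, using a method of
Alon, Buci\'c and Davies~\cite{ABD26}, showed that edge connectivity
$4k+2$ is enough. Naserasr~\cite{Naserasr} extended this to signed
graphs in which only the negative cuts are large, and deduced a coloring
theorem for signed planar graphs. Our purpose is to give a simpler proof
of his two theorems.

The proof in~\cite{Naserasr} has two stages. The first treats graphs
with a large fractional packing of spanning trees. It minimizes an
energy, with weights obtained from a convex optimization over
distributions on trees, and uses Kirchhoff's formula and a passage to
the limit. The second reduces the general case to the first. It uses the
Nash-Williams--Tutte theorem, a splitting lemma, an induction in which
dense subgraphs are contracted, and a doubling of the edges. We keep the
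energy minimization. The other steps are replaced by
Lemma~\ref{lem:vertex} and one application of Brouwer's fixed point
theorem. Apart from linear algebra and basic plane duality, Brouwer's
theorem is the only result that the proof takes for granted.

Graphs are finite and may have loops and parallel edges. For
$X\subseteq V(G)$, we write $\delta(X)$ for the \emph{cut} formed by the
edges between $X$ and its complement. In a \emph{signed graph}
$\widehat G$, each edge of the graph $G$ is positive or negative. We put
$\nu(e)=0$ in the first case and $\nu(e)=1$ in the second. A cycle or a
cut is \emph{negative} if it has an odd number of negative edges. The
\emph{negative girth} $g_-(\widehat G)$ is the least length of a
negative cycle, or $\infty$ when there is none.

Every graph is given a reference orientation. An \emph{assignment} is a
function $f:E(G)\to\R$. For an edge $e$ with ends $x,y$, the symbol
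$f(\arc{xy})$ means $f(e)$ if $e$ is directed from $x$ to $y$, and
$-f(e)$ otherwise. The \emph{boundary} of $f$ is the function
\[
 \partial f(x)=\sum_{xy\in\delta(x)}f(\arc{xy})\qquad(x\in V(G)),
\]
where parallel edges give separate terms. A \emph{flow} is an assignment
with zero boundary. For any function $b$ on the vertices, we write
$b(X)=\sum_{x\in X}b(x)$. In particular, $\partial f(X)$ is the net
value of $f$ leaving $X$ through $\delta(X)$.

Let $r\ge2$. A residue $t\in\R/r\Z$ is \emph{allowed} on an edge $e$ if
\begin{equation}\label{eq:allowed}
 \operatorname{dist}\Bigl(t-\frac r2\,\nu(e),\ r\Z\Bigr)\le\frac r2-1 .
\end{equation}
This says that $t$ is at distance at least $1$ from $0$ if $e$ is
negative, and from the antipode $r/2$ if $e$ is positive. The condition
is unchanged when $t$ is replaced by $-t$. A \emph{circular
$r$-coloring} is a map $\phi:V(G)\to\R/r\Z$ for which $\phi(y)-\phi(x)$
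is allowed on each edge $xy$. A \emph{circular $r$-flow} is an
assignment whose values modulo $r$ are allowed and whose boundary
vanishes modulo $r$. The infima of the values of $r$ for which they
exist are the \emph{circular chromatic number} $\chi_c(\widehat G)$ and
the \emph{circular flow number} $\Phi_c(\widehat G)$. These notions come
from~\cite{NWZ21,LNWZ24}, and our sign convention is that
of~\cite{Naserasr}.

The flow theorem is proved in Section~\ref{sec:flows}.

\begin{theorem}[Naserasr~\cite{Naserasr}]\label{thm:flow}
Let $q\ge3$ be an integer and let $\widehat G$ be a signed graph with no
negative cut of fewer than $q$ edges. Then
\[
 \Phi_c(\widehat G)<\frac{2q}{q-2}.
\]
\end{theorem}

The main theorem is derived from it in Section~\ref{sec:duality}.

\begin{theorem}[Naserasr~\cite{Naserasr}]\label{thm:main}
Let $\ell\ge3$ be an integer and let $\widehat G$ be a signed planar
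graph with $g_-(\widehat G)\ge\ell$. Then
\[
 \chi_c(\widehat G)<\frac{2\ell}{\ell-2}.
\]
\end{theorem}

An ordinary graph, viewed as having only negative edges, maps
homomorphically to $C_{2k+1}$ exactly when its circular chromatic number
is at most $2+1/k$ (see~\cite{NWZ21}). Taking $\ell=4k+3$ therefore
gives the following.

\begin{corollary}[Naserasr~\cite{Naserasr}]\label{cor:cycle}
Let $k\ge1$. A planar graph with no odd cycle shorter than $4k+3$ has a
homomorphism to $C_{2k+1}$.
\end{corollary}

\section{Energy and currents}\label{sec:currents}

This section fixes notation and recalls standard facts on electrical
networks; see~\cite[Chapter~2]{LP16} for background. Let $G=(V,E)$ be
connected. Every function $b:V\to\R$ with $b(V)=0$ is a boundary: send
$b(x)$ along a path from each vertex $x$ to a fixed root.

A \emph{prescription} is a function $\beta:V\to\R$ with
$\beta(V)\in\Z$. An assignment $h$ is \emph{feasible} for $\beta$ if
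\[
 \partial h(x)\equiv\beta(x)\pmod1\qquad(x\in V).
\]
Feasible assignments exist, since subtracting the integer $\beta(V)$ at
one vertex turns $\beta$ into a boundary. Given \emph{resistances}
$w:E\to\R_{\ge0}$, the \emph{energy} of $h$ is
\[
 \Ecal_w(h)=\sum_{e\in E}w(e)h(e)^2.
\]
Let $H$ be the compact set of feasible assignments with all values in
$[-\frac12,\frac12]$. Reducing the values of a feasible assignment
modulo $1$ moves it into $H$ and does not increase its energy. Hence the
least energy of a feasible assignment is attained in $H$. The members of
$H$ that attain it are called \emph{$w$-optimal}. There may be several,
with different boundaries.

For the rest of this section, suppose that all resistances are positive.
Then $\langle f,g\rangle=\sum_e w(e)f(e)g(e)$ is an inner product, and
$\|h\|^2=\Ecal_w(h)$. An assignment $f$ is a \emph{current}, with
\emph{potential} $\pi:V\to\R$, if $w(xy)f(\arc{xy})=\pi(x)-\pi(y)$ for
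every edge $xy$. Grouping terms by vertices gives
\begin{equation}\label{eq:parts}
 \langle f,g\rangle=\sum_{x\in V}\pi(x)\,\partial g(x)
 \qquad\text{for every assignment }g.
\end{equation}

\begin{lemma}\label{lem:currents}
For a connected graph with positive resistances, the following hold.
\begin{enumerate}
\item[(i)] Every function $b:V\to\R$ with $b(V)=0$ is the boundary of a
current, and every $w$-optimal assignment is a current.
\item[(ii)] \textup{(Maximum principle.)} If the boundary of a current
vanishes outside a nonempty set $S$, then its potential attains its
maximum at a vertex of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:parts}, the flows form the orthogonal complement of the
space of currents. So projecting an assignment onto that space preserves
its boundary, and strictly lowers its energy unless it is already a
current. This proves~(i).

For~(ii), let $f$ be the current, and suppose that its potential is
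maximum at $x\notin S$. The values $f(\arc{xy})$ on $\delta(x)$ are
nonnegative and have sum zero, so the potential is also maximum at every
neighbor of $x$. Now follow a path from $x$ to $S$.
\end{proof}

\section{Small values from the maximum principle}\label{sec:vertex}

For any positive resistances, we find one vertex around which all the
optimal assignments are small.

\begin{lemma}\label{lem:vertex}
Let $G$ be a connected graph on at most $n$ vertices, with positive
resistances $w$ and a prescription $\beta$ that is not integer-valued.
Then there are a vertex $v$ with $\beta(v)\notin\Z$ and an assignment
$J$ with $\partial J(v)\le1-\frac1n$ such that every $w$-optimal
assignment $h$ satisfies
\begin{equation}\label{eq:dominated}
 |h(\arc{vx})|\le J(\arc{vx})\qquad(vx\in\delta(v)).
\end{equation}
\end{lemma}

The first inequality in~\eqref{eq:two} below compares an optimal
assignment with its translate by a unit current. This step is taken from
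the proof of~\cite[Theorem~10]{Naserasr}, where the underlying principle
is credited to Jafari and to the lattice-coset method of Alon, Buci\'c
and Davies. What we add is the choice of $S$ and $v$, which gives the
second inequality and allows the maximum principle to be applied.

\begin{proof}
Let $S$ be the set of vertices at which at least one $w$-optimal
assignment has nonzero boundary. It is nonempty because $\beta$ is not
integer-valued. For each $s\in S$, Lemma~\ref{lem:currents}(i) provides
a current $J_s$ with
\[
 \partial J_s=\one_{\{s\}}-\frac1{|S|}\one_S,
\]
where $\one_X$ is the indicator function of $X$. Choose $v\in S$ with
$\|J_v\|$ as large as possible, and put $J=J_v$. Then
$\partial J(v)=1-1/|S|\le1-1/n$.

Fix a $w$-optimal assignment $h$ and a sign $\varepsilon\in\{1,-1\}$.
By Lemma~\ref{lem:currents}(i), $J-\varepsilon h$ is a current. Let
$\pi$ be a potential for it. For $s\in S$, put $D=J-J_s$, so that
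$\partial D=\one_{\{v\}}-\one_{\{s\}}$. This boundary is integer-valued,
so $h-\varepsilon D$ is feasible and $\|h-\varepsilon D\|^2\ge\|h\|^2$.
The choice of $v$ gives $\|J-D\|^2\le\|J\|^2$. Expanding these two
inequalities, we obtain
\begin{equation}\label{eq:two}
 \langle\varepsilon h,D\rangle\le\tfrac12\|D\|^2\le\langle J,D\rangle .
\end{equation}
By~\eqref{eq:parts}, it follows that
\[
 \pi(v)-\pi(s)=\langle J-\varepsilon h,D\rangle\ge0 .
\]
Thus $v$ maximizes $\pi$ on $S$. The boundary of $J-\varepsilon h$
vanishes outside $S$, so by the maximum principle $v$ maximizes $\pi$ on
all of $V(G)$. Hence $(J-\varepsilon h)(\arc{vx})\ge0$ for every
$vx\in\delta(v)$. The two choices of $\varepsilon$
give~\eqref{eq:dominated}.

Finally, since $v\in S$, some $w$-optimal $h$ has $\partial h(v)\ne0$.
By~\eqref{eq:dominated}, $|\partial h(v)|\le\partial J(v)<1$. So
$\partial h(v)$ is not an integer, and neither is $\beta(v)$.
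\end{proof}

\section{Prescribing boundaries modulo one}\label{sec:boundary}

We now choose the resistances so that the optimal assignments are small
on every edge.

\begin{theorem}\label{thm:boundary}
Let $G=(V,E)$ be a connected graph on at most $n$ vertices, let $q$ be a
positive integer, and let $\beta$ be a prescription such that
$|\delta(X)|\ge q$ whenever $\beta(X)\notin\Z$. For every
$a>\frac{n-1}{nq}$, there is a feasible assignment $h$ with $|h(e)|<a$
for all $e\in E$.
\end{theorem}

The case of half-integral $\beta$ and $a=1/q$
is~\cite[Theorem~16]{Naserasr}. For $q$-edge-connected graphs, the
statement follows from~\cite[Section~3]{Jafari}.

We use Brouwer's theorem in the following form: every continuous map
from a finite-dimensional closed simplex to itself has a fixed point.
The last step of the proof is a version of the covering lemma of
Knaster, Kuratowski and Mazurkiewicz~\cite{KKM29}, which we derive with
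a map of the kind used by Nash~\cite{Nash51}. The map shifts resistance
toward overloaded edges, an idea familiar from electrical algorithms for
maximum flow~\cite{CKMST11}.

\begin{proof}
We may assume that $E\ne\emptyset$. Let $\Delta$ be the simplex of all
$w:E\to\R_{\ge0}$ with $\sum_e w(e)=1$. For each edge $e$, put
\[
 A_e=\{w\in\Delta: w(e)=0\}\ \cup\
 \{w\in\Delta: |h(e)|\ge a\text{ for some $w$-optimal }h\}.
\]
This set is closed. Indeed, suppose that $w_i\to w$ and that $h_i$ is
$w_i$-optimal with $|h_i(e)|\ge a$. A subsequence of $(h_i)$ converges
to some $h\in H$ with $|h(e)|\ge a$. For each $g\in H$, the inequalities
$\Ecal_{w_i}(h_i)\le\Ecal_{w_i}(g)$ pass to the limit, so $h$ is
$w$-optimal.

\medskip
\emph{Claim.} For every $w\in\Delta$, there is an edge $e$ with
$w\notin A_e$.

\emph{Proof of the Claim.} Let $Z$ be the set of edges of resistance
zero. Form $G'$ by shrinking each component of $(V,Z)$ to a vertex and
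deleting $Z$. All other edges are kept, possibly as loops. Then $G'$ is
connected, has at least one edge, and has positive resistances. Each
vertex of $G'$ is a set $X\subseteq V$, and we prescribe the value
$\beta(X)$ at it.

A feasible assignment of $G$ restricts to a feasible assignment of $G'$.
Conversely, let $g$ be feasible in $G'$, and extend it by zero on $Z$.
On each component of $(V,Z)$, the function $\beta-\partial g$ has an
integer sum, so it is a prescription there. Adding a feasible assignment
for each of these prescriptions makes $g$ feasible in $G$. Values on $Z$
contribute no energy. Therefore every $w$-optimal assignment of $G$
restricts to an optimal assignment of $G'$.

If the prescription on $G'$ is integer-valued, then zero is the only
optimal assignment of $G'$, and any edge $e$ of $G'$ will do. Otherwise,
apply Lemma~\ref{lem:vertex} to $G'$. It gives an assignment $J$ and a
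vertex $X$ with $\beta(X)\notin\Z$, and hence with $|\delta(X)|\ge q$.
The values of $J$ leaving $X$ sum to at most $1-1/n$, so on some edge
$e\in\delta(X)$ this value is at most $\frac{n-1}{nq}<a$.
By~\eqref{eq:dominated}, every $w$-optimal $h$ has $|h(e)|<a$. As
$w(e)>0$, we have $w\notin A_e$.\hfill$\diamond$

\medskip
Let $d_e(w)$ be the Euclidean distance from $w$ to $A_e$, taken to be
$1$ if $A_e$ is empty. This function is continuous, and it is positive
exactly when $w\notin A_e$. Put
\[
 M(w)=\max_{e\in E}d_e(w),\qquad
 N(w)=\sum_{e\in E}\bigl(M(w)-d_e(w)\bigr).
\]
By the Claim, $M(w)>0$. The formula
\[
 F(w)(e)=\frac{w(e)+M(w)-d_e(w)}{1+N(w)}
\]
defines a continuous map $F:\Delta\to\Delta$. At a fixed point $w$ of
$F$, we have
\begin{equation}\label{eq:fixed}
 N(w)\,w(e)=M(w)-d_e(w)\qquad(e\in E).
\end{equation}
Take an edge $e_0$ with $d_{e_0}(w)=M(w)$. Then $w\notin A_{e_0}$, so
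$w(e_0)>0$, and~\eqref{eq:fixed} gives $N(w)=0$. Consequently
$d_e(w)=M(w)>0$ for every edge $e$. Thus $w$ lies in none of the sets
$A_e$, and any $w$-optimal assignment has the required property.
\end{proof}

\section{Consequences for circular flows}\label{sec:flows}

The flow theorem, repeated here, comes from a half-integral
prescription.

\begin{flowrestated}
Let $q\ge3$ be an integer and let $\widehat G$ be a signed graph with no
negative cut of fewer than $q$ edges. Then
$\Phi_c(\widehat G)<2q/(q-2)$.
\end{flowrestated}

The conversion to a circular flow below, and the duality argument in the
next section, are the usual ones and are also used in~\cite{Naserasr}.

\begin{proof}
Let $n=|V(G)|$, and choose $a$ with $\frac{n-1}{nq}<a<\frac1q$. Regard
$\nu$ as an assignment and put $\beta=\frac12\partial\nu$. Then $\beta$
has sum zero on each component of $G$, and $\beta(X)\notin\Z$ exactly
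when $\delta(X)$ is negative. Applying Theorem~\ref{thm:boundary} to
each component, we obtain an assignment $h$ with
$\partial h\equiv\beta\pmod1$ and $|h(e)|<a$ on every edge. Put
\[
 r=\frac2{1-2a},\qquad f=r\Bigl(\frac\nu2-h\Bigr).
\]
Then $2<r<2q/(q-2)$ and $\partial f=r(\beta-\partial h)\equiv0\pmod r$.
Moreover, $|f(e)-\frac r2\nu(e)|<ra=\frac r2-1$ on every edge,
so~\eqref{eq:allowed} holds. Hence $f$ is a circular $r$-flow.
\end{proof}

\begin{remark}\label{rem:gap}
Letting $a$ decrease to $\frac{n-1}{nq}$ in this proof gives
\[
 \Phi_c(\widehat G)\le\frac{2qn}{(q-2)n+2}.
\]
The right side increases with $n$. A graph with $m\ge1$ edges has
$n\le2m$ once its isolated vertices are deleted, so this implies the
refinement $\Phi_c(\widehat G)\le 2qm/((q-2)m+1)$ stated
in~\cite[Remark~17]{Naserasr}.
\end{remark}

\section{Proof of the coloring theorem}\label{sec:duality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
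Joining components by bridges preserves planarity and creates no cycle,
so we may assume that $G$ is a connected plane graph. Let $G^*$ be its
dual. Give each dual edge $e^*$ the sign of $e$, and direct it so that
it crosses $e$ from left to right.

A cut of $G^*$ corresponds to an edge-disjoint union of cycles of $G$.
If the cut is negative, then so is one of these cycles, and the cut has
at least $\ell$ edges. Theorem~\ref{thm:flow} therefore gives a circular
$r$-flow $f$ of the signed dual with $r<2\ell/(\ell-2)$.

Define an assignment $t$ on $G$ by $t(e)=f(e^*)$. Let $C$ be a cycle of
$G$ and let $X$ be the set of faces inside it. The sum of $t$ along $C$,
traversed counterclockwise, is $\partial f(X)\equiv0\pmod r$. Hence
summing $t$ along paths from a fixed root gives a well-defined map
$\phi:V(G)\to\R/r\Z$, with $\phi(y)-\phi(x)\equiv t(\arc{xy})$ on every
edge $xy$. These differences are allowed, because $e$ and $e^*$ have the
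same sign. So $\phi$ is a circular $r$-coloring of $\widehat G$, and the
theorem follows.
\end{proof}

\section{Tightness}\label{sec:tightness}

\subsection{Prescribed boundaries}

The constant $\frac{n-1}{nq}$ in Theorem~\ref{thm:boundary} is best
possible for every even $q$ and every $n\ge3$. Replace each edge of a
cycle $v_1\dots v_n$ by $q/2$ parallel edges, and prescribe $1/n$ at
every vertex. All nonempty cuts have at least $q$ edges. For a feasible
$h$, let $t_i$ be the total value sent from $v_i$ to $v_{i+1}$, with
indices modulo $n$. Then $t_i-t_{i-1}\equiv1/n\pmod1$, so the $t_i$ are
equally spaced in $\R/\Z$. One of them is within $\frac1{2n}$ of
$\frac12$ modulo $1$, and therefore has absolute value at least
$\frac{n-1}{2n}$. One of the corresponding $q/2$ edges has
$|h(e)|\ge\frac{n-1}{nq}$.

\subsection{Flows and colorings}

For $k\ge5$, there are $(4k+1)$-edge-connected graphs with no circular
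$(2+1/k)$-flow~\cite{HLWZ18}. As observed in~\cite{Jafari,Naserasr}, the
threshold $4k+2$ given by Theorem~\ref{thm:flow} is therefore exact for
these $k$. For planar graphs, the Jaeger--Zhang conjecture asks for odd
girth $4k+1$ in place of $4k+3$ in Corollary~\ref{cor:cycle}. Our
argument uses planarity only to pass to the dual, and it does not settle
that question.

\begingroup
\small\raggedright
\endgroup
\end{document}
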